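\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Flexible Fillings via Holomorphic Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lazarev's theorem that the integral cohomology of a flexible Weinstein domain is determined by its contact boundary. The proof uses the Eliashberg--Murphy embedding theorem, holomorphic discs of minimal area, and a mod $2$ count of annuli. It involves no Reeb dynamics and no Floer homology, and it does not require the first Chern class to vanish.
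\end{abstract}

\maketitle

\section{Introduction}

Some contact manifolds determine the topology of their symplectic fillings. The first example in high dimensions was the standard sphere, by a theorem of Eliashberg, Floer, and McDuff \cite{McD}. Barth, Geiges, and Zehmisch \cite{BGZ} treated the boundaries of subcritical Weinstein domains. Lazarev \cite{Laz} went beyond the subcritical case by allowing critical handles attached along loose Legendrians. The purpose of this paper is to prove his theorem more directly.

\subsection{Contact manifolds with flexible fillings}

Flexible Weinstein domains are defined in dimension $2n\ge 6$, and we assume $n\ge3$ throughout.

\begin{theorem}\label{thm: main}
If $W$ and $W'$ are flexible Weinstein fillings of the same contact manifold $(Y^{2n-1},\xi)$, then $H^*(W;\Z)\cong H^*(W';\Z)$ as graded abelian groups.
\end{theorem}

For $c_1(\xi)=0$ this is \cite[Theorem 1.1]{Laz}. Lazarev identifies the cohomology of a flexible filling with its positive symplectic homology, and proves by neck-stretching that the latter is independent of the filling. For this he constructs a decreasing sequence of contact forms whose Reeb orbits have positive degree up to larger and larger action. The construction combines the surgery description of orbits from \cite{BEE}, a modification of the Reeb chords of loose Legendrians, and uniform bounds on contactomorphisms. Zhou \cite{Z1,Z2,Z3} extended the conclusion to many Liouville fillings and to finer invariants, including the intersection form. His arguments start from the same control of Reeb orbits and assume that $c_1(\xi)$ is zero or torsion. We do not recover these extensions. On the other hand, Theorem \ref{thm: main} appears to be new when $c_1(\xi)$ is not torsion.

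We now outline the proof. In the completion of $W$, deform the core of each $n$-handle so that, in a small Darboux ball, it lies in a complex hyperplane. The cocore is then locally a union of holomorphic discs, with boundary on a Lagrangian cylinder that encircles the core. By flexibility, a small copy of $W$ embeds symplectically near the deformed cores, passing through these cylinders. We cut out this copy and glue in $W'$. The discs have minimal area, so they cannot bubble, and they sweep out a chain in $W'$ with the same boundary as the cocore. Disjoint cocores give chains with even intersection number, because pairs of intersecting discs are the ends of a $1$-manifold of annuli. These two facts and the symmetry between $W$ and $W'$ imply the theorem.

\subsection{Related work}

The closest earlier argument is \cite[Proposition 1.6]{Laz}. There the Eliashberg--Murphy theorem is used to embed $W$ in a subcritical domain, $W$ is replaced by another filling, and \cite{BGZ} is applied. This is possible only when the intersection form of $W$ vanishes. We borrow the idea of embedding and replacing, but we embed $W$ in its own completion, which is never obstructed. Murphy and Siegel \cite{MSi} used the same embedding theorem to show that flexible domains have zero symplectic homology.

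Our family of discs is an instance of the filling method of Gromov and Eliashberg \cite{Gr,El}, in a configuration modelled on the symplectic camel problem \cite{MT}. Ghiggini, Niederkr\"uger, and Wendl \cite{GNW} used discs to show that belt spheres of \emph{subcritical} handles bound in aspherical fillings. The degeneration of an annulus into two discs is the one behind the Cardy relation; see \cite{BC,Ab}. In a Floer-theoretic setting, Zhou \cite{Z3} also computes intersection numbers in a filling as ends of a one-dimensional moduli space.

Section \ref{sec: background} states the results that we quote. Section \ref{sec: main} deduces Theorem \ref{thm: main} from Proposition \ref{prop: key}, which is proved in Sections \ref{sec: embed} and \ref{sec: curves}.

\section{Background}\label{sec: background}

\subsection{Flexible Weinstein domains}

We refer to \cite{CE} for the definitions. A Weinstein domain $(W^{2n},\lambda)$ with boundary $Y$ has a handle decomposition with handles of index at most $n$. Hence $H_k(W)=0$ for $k>n$, the group $H_n(W)$ is free, and $H_k(W,Y)=0$ for $k<n$. The cocores of the $n$-handles generate $H_n(W,Y)$. Coefficients are $\Z$ unless indicated. Each component of $W$ has connected boundary, so we may assume that $Y$ and its fillings are connected.

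The domain is \emph{flexible} if its $n$-handles are attached along loose Legendrians, possibly after a Weinstein homotopy. Such a homotopy changes neither the smooth manifold nor the contactomorphism type of its boundary, so we assume that it has been performed. Flexibility enters only through the following h-principle of Eliashberg and Murphy; see also \cite[Theorem 3.7]{MSi}.

\begin{theorem}[\cite{EM}]\label{thm: EM}
Let $(W^{2n},\lambda)$ be a flexible Weinstein domain and $(O^{2n},d\theta)$ a connected exact symplectic manifold. If $n=3$, assume that $O$ contains arbitrarily large symplectic balls. Let $f_0\colon W\to O$ be a smooth embedding whose differential is homotopic, through bundle isomorphisms covering $f_0$, to a symplectic one. Then $f_0$ is isotopic to an embedding $f$ with $f^*\theta=\varepsilon\lambda+dH$, for some $\varepsilon>0$ and some function $H$.
\end{theorem}

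\subsection{Holomorphic curves}\label{ssec: standard}

Let $J$ be a compatible almost complex structure on a symplectic manifold $N^{2n}$, and let $L\subset N$ be Lagrangian. We consider $J$-holomorphic maps $u\colon(S,\partial S)\to(N,L)$ of compact Riemann surfaces. We write $\mu(u)$ for the Maslov index, $D$ for the closed unit disc, and $A_t$ for the annulus $\{t\le|z|\le1\}$. A point $z$ is \emph{injective} if $du(z)\ne0$ and $u^{-1}(u(z))=\{z\}$. We use four standard facts.

\smallskip
\noindent\emph{Monotonicity} \cite[Propositions 4.3.1 and 4.7.2]{Sik}. Suppose that $N$, $J$, $L$ have bounded geometry, and fix $r>0$. Consider a non-constant curve through the center of a ball of radius $r$, proper in that ball, whose boundary in the ball lies on $L$. Its area in the ball is at least a positive constant that depends only on $r$ and the geometric bounds.

\smallskip
\noindent\emph{Transversality} \cite[Sections 3.2, 3.4 and Appendix C]{MS}. The linearized operator at $u$ has index $n\chi(S)+\mu(u)$. Suppose that each component of $S$ has an injective point mapped into an open set $U$. Then the operator becomes surjective when variations of $J$ in $U$ are allowed, even on vector fields that vanish at finitely many given points. So for generic $J|_U$ such curves form manifolds, with transverse evaluation maps. Regular moduli spaces of discs are orientable if $L$ is spin \cite[Theorem 8.1.1]{FOOO}.

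\smallskip
\noindent\emph{Compactness} \cite{Gr}, \cite[Section 5]{Liu}. Consider a sequence of curves of fixed topological type and bounded area, with images in a compact subset of $N$ and boundaries in a compact subset of $L$. A subsequence converges to a stable map, with no loss of area or Maslov index.

\smallskip
\noindent\emph{Gluing at an interior node} (\cite[Chapter 10]{MS}; for bordered curves, \cite[Section 6]{Liu}). Let $\sigma,\sigma'\subset L$ be submanifolds. Let a pair of discs $(u,v)$ be an isolated, transversely cut out solution of
\begin{equation}\label{eqn: pair}
u(1)\in\sigma,\qquad v(1)\in\sigma',\qquad u(0)=v(0).
\end{equation}
Then a small Gromov neighborhood of $(u,v)$ contains, for every sufficiently small $t>0$, exactly one holomorphic annulus $a\colon A_t\to N$ with boundary on $L$, $a(1)\in\sigma$, and $a(t)\in\sigma'$.

\section{Proof of the main theorem}\label{sec: main}

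Given two fillings $W,W'$ of $(Y,\xi)$, form the closed oriented manifold $M=W\cup_Y(-W')$.

\begin{proposition}\label{prop: key}
If $W$ is flexible and $W'$ is Weinstein, there are classes $e_1,\dots,e_{2m}\in H_n(M)$ such that
\begin{enumerate}
\item the images of $e_1,\dots,e_m$ generate $H_n(M,W')\cong H_n(W,Y)$, and so do the images of $e_{m+1},\dots,e_{2m}$;
\item the intersection number $e_j\cdot e_k$ is even for $j\ne k$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We have $H_k(M,W')=0$ for $k<n$, and $H_n(M)\to H_n(M,W')$ is onto by (1). Thus $H_k(W')\cong H_k(M)$ for $k<n$. Exchanging the two fillings, we get $H_k(W)\cong H_k(W')$ for $k<n$.

Let $b$ and $b'$ be the dimensions of $H_n(W;\Z/2)$ and $H_n(W';\Z/2)$. By Lefschetz duality, $H_n(W,Y;\Z/2)=H_n(W,Y)\otimes\Z/2$ has dimension $b$. By (1), the two halves of the list $e_1,\dots,e_{2m}$ span subspaces of $H_n(M;\Z/2)$ of dimension at least $b$. By (2), these subspaces are orthogonal. Since the intersection form of $M$ is non-degenerate,
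\[
2b\le\dim H_n(M;\Z/2)\le b'+b,
\]
where the second inequality comes from the exact sequence of $(M,W')$. So $b\le b'$, and $b=b'$ by symmetry. Now
\[
b=\operatorname{rank}H_n(W)+\dim\operatorname{Tor}(H_{n-1}(W),\Z/2),
\]
and similarly for $b'$. Hence the free groups $H_n(W)$ and $H_n(W')$ have the same rank. So all homology groups agree, and the universal coefficient theorem finishes the proof.
\end{proof}

\section{Embedding a flexible domain in its completion}\label{sec: embed}

\subsection{Cores and cocores}

Let $X=W\cup(Y\times[1,\infty))$ be the completion of $W$, with symplectic form $\omega=d\lambda$. Decompose $W$ smoothly as the union of a handlebody $W_0$, with handles of index less than $n$, and $m$ disjoint $n$-handles $D^n\times D^n$. Choose a closed ball $\beta\subset Y$ disjoint from the $n$-handles. Let $K\subset X$ be the union of $W_0$, the cores $D^n\times\{0\}$, and the cone $\beta\times[1,\infty)$. The cone serves only to meet the extra hypothesis for $n=3$ in Theorem \ref{thm: EM}.

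In the $j$th handle take two different cocores $\{p\}\times D^n$ with $p\in\Int D^n$. Extend them by the cones over their boundaries to properly embedded $n$-planes $P_j,P_{m+j}\subset X$. The planes $P_1,\dots,P_{2m}$ are disjoint, and each meets $K$ transversely in one point.

Write points of $\C^n$ as $(y,w)\in\C\times\C^{n-1}$, and put
\[
\Pi=\C\times\R^{n-2}\times\{0\}.
\]
Its Euclidean orthogonal complement $\Pi^\perp$ lies in the complex hyperplane $\{y=0\}$. Any two equally oriented charts at a point agree near that point after a local isotopy. So, after moving the handle decomposition by a smooth isotopy, we may assume that $P_j\cap K$ is the center of a Darboux ball $B_j\subset\Int W$ in which
\[
P_j=\Pi,\qquad K=\Pi^\perp.
\]
We take the balls so small that the sets $P_j\cup\overline{B}_j$ are disjoint.

\subsection{Choice of scale}

Fix a compatible almost complex structure $J$ on $X$ that is standard on the $B_j$ and invariant under the Liouville flow at infinity. The metric $\omega(\cdot,J\cdot)$ is complete and has bounded geometry; let $d$ denote its distance function. Disjoint closed sets that are cones at infinity are a positive distance apart.

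We now multiply $\lambda$ by a large constant, keeping $J$ and dilating the coordinates on $B_j$ so that they remain Darboux. This only improves the geometric bounds. Apply monotonicity to $X$, and also to the fixed pair $(\C^n,S^1\times\R^{n-1})$, where $S^1$ is the unit circle. We obtain an area bound $c>0$ for balls of radius $1/4$ that holds in both cases and \emph{for all large rescalings}. Fix an integer $\ell>\pi/c$.

Let $B_j(r)$ be the open ball of radius $r$ concentric with $B_j$. We choose the rescaling so large that every $B_j$ has radius at least $10\ell$ and
\begin{equation}\label{eqn: far}
d(P_j,B_k)>\ell\quad(j\ne k),\qquad d\big(P_j\setminus B_j(2\ell),K\big)\ge2\ell.
\end{equation}
To arrange the second inequality, note that $d(x,K)=|x|$ when $x\in P_j$ lies within half the radius of $B_j$. The rest of $P_j$ is a positive distance from $K$, and this distance grows under rescaling.

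\subsection{Cutting and pasting}

Let $O=\{x\in X: d(x,K)<1/4\}$. This set is connected. It contains arbitrarily large symplectic balls, since the Liouville flow expands any Darboux ball in $\beta\times[1,\infty)$. By making the $n$-handles thin, we can smoothly isotope the inclusion $W\subset X$ to an embedding $f_0\colon W\to O$. This isotopy provides the homotopy of $df_0$ required in Theorem \ref{thm: EM}. We obtain an embedding
\[
f\colon W\to O,\qquad f^*\lambda=\varepsilon\lambda+dH,
\]
which is smoothly isotopic in $X$ to the inclusion.

Replace $W'$ by the region under a suitable graph in its completion, so that it induces the contact form $\varepsilon\lambda|_Y$. Identifying Liouville collars, we get a symplectic manifold
\[
X'=\big(X\setminus\Int f(W)\big)\cup_Y W'.
\]
It is exact, with a primitive equal to $\lambda$ outside $W'$: extend $H$ from the collar to $W'$ and add its differential to the Liouville form of $W'$. Let $J'$ be a compatible almost complex structure on $X'$ that equals $J$ outside $\Int W'$.

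Put $E=\{x\in X: d(x,f(W))\ge1/4\}$. Open balls of radius $1/4$ centered in $E$ are common to $(X,J)$ and $(X',J')$. The set $E$ contains every point at distance at least $1/2$ from $K$. Since $K\cap B_j\subset\{y=0\}$, and by \eqref{eqn: far},
\begin{itemize}
\item[(a)] $E$ contains $B_j(8\ell)\cap\{|y|\ge1/2\}$;
\item[(b)] $E$ contains the closed ball of radius $\ell$ about any point of $P_j\setminus B_j(2\ell)$.
\end{itemize}

Using the coordinates on $B_j$, define
\begin{align*}
L_j&=\{|y|=1,\ w\in\R^{n-1},\ |w|<5\ell\}, &
\sigma_j&=\Pi\cap\{y=1,\ |w|\le3\ell\},\\
\Delta_j&=\Pi\cap\{|y|<1,\ |w|<3\ell\}, &
Q_j&=L_j\cup(P_j\setminus\Delta_j).
\end{align*}
Then $L_j$ is a Lagrangian cylinder, $\sigma_j\subset L_j$ is a closed ball of codimension $2$, and
\begin{equation}\label{eqn: Q}
Q_j\subset\big(B_j(6\ell)\cap\{|y|\ge1\}\big)\cup\big(P_j\setminus B_j(2\ell)\big).
\end{equation}
By (a) and (b), the $Q_j$ are disjoint subsets of $E\subset X'$. So all of $P_j$ outside the cell $\Delta_j$ survives in $X'$. We will replace this cell by a family of discs with boundary on $L_j$.

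\section{Holomorphic discs and annuli}\label{sec: curves}

\subsection{Confining the curves}

From now on, a \emph{curve} is a non-constant $J'$-holomorphic map $u\colon(S,\partial S)\to(X',\bigcup_jL_j)$ of area at most $2\pi$, with $S$ compact and connected. By exactness, $\partial S\ne\emptyset$.

\begin{lemma}\label{lem: confine}
Let $u$ be a curve.
\begin{enumerate}
\item Points joined by a path in $u^{-1}(E)$ have images less than $\ell$ apart. In particular, all curves lie in one compact subset of $X'$.
\item If $u$ misses $\Int W'$, then it lies in some $B_j$ and $w\circ u$ is constant. The same conclusion holds, for the given $j$, if $u$ meets $P_j\setminus B_j(2\ell)$.
\item No interior point of $S$ is mapped into $B_j(6\ell)\cap\{|y|\ge1\}$.
\item On each boundary circle, $y\circ u$ is a covering of $S^1$ of positive degree. The area of $u$ is $\pi$ times the sum of these degrees.
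\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the image of the path passes through the centers of $2\ell$ disjoint open balls of radius $1/4$, all disjoint from $W'$. Any of these balls that meets $u(\partial S)$ lies in some $B_j$. So each ball contains area at least $c$, and the total is at least $2\ell c>2\pi$, a contradiction. The second claim follows because $X'\setminus E$ and the $L_j$ are relatively compact.

(2) If $u$ misses $\Int W'$, it is a $J$-holomorphic curve in $X$, and the argument in (1) applies to every path in $S$. As the boundary of $u$ meets some $L_j$, the curve lies in $B_j$. The holomorphic map $w\circ u$ has real boundary values, so it is constant. If $u$ passes through $x\in P_j\setminus B_j(2\ell)$, then by (1) and (b) it stays in the ball of radius $\ell$ about $x$. So it misses $W'$, and by \eqref{eqn: far} it misses $B_k$ for $k\ne j$.

(3) Suppose that $u(z)\in B_j(6\ell)\cap\{|y|\ge1\}$. Let $\Omega$ be the component of
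\[
u^{-1}\big(B_j(8\ell)\cap\{|y|>1/2\}\big)
\]
that contains $z$. By (a) and (1) we have $u(\Omega)\subset B_j(7\ell)$. Hence $|y\circ u|=1/2$ on $\overline\Omega\setminus\Omega$, while $|y\circ u|=1$ on $\Omega\cap\partial S$. If $y\circ u$ were constant on $\Omega$, then $\Omega$ would be closed and so equal to $S$. Then $w\circ u$ would be constant as in (2), and so would $u$. Therefore the maximum principle gives $|y\circ u|<1$ on $\Omega\setminus\partial S$, and $z\in\partial S$.

(4) The previous paragraph applies to every $z\in\partial S$. By the Hopf lemma, $\log|y\circ u|$ has positive outward derivative at $z$. By the Cauchy--Riemann equations, $\arg(y\circ u)$ has positive derivative along $\partial S$. The area formula follows from Stokes' theorem, since $\lambda|_{L_j}$ is closed with period $\pi$.
\end{proof}

\subsection{Moduli spaces}

Let $\cM_j$ be the space of curves $u\colon(D,\partial D)\to(X',L_j)$ of area $\pi$ such that $u(1)\in\sigma_j$ and $y\circ u$ fixes the three cube roots of unity. By Lemma \ref{lem: confine}(4), the last condition picks exactly one parametrization of each disc. Let $\cM_j^\mu$ be the part with Maslov index $\mu$, and define
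\[
\ev_j\colon\cM_j\times D\to X',\qquad\ev_j(u,z)=u(z).
\]
For $j\ne k$, let $\cA_{jk}$ be the space of pairs $(t,a)$, where $0<t<1$ and $a\colon A_t\to X'$ is a curve of Maslov index $4$ with $a(1)\in\sigma_j$ and $a(t)\in\sigma_k$.

By Lemma \ref{lem: confine}(1), all these curves lie in a compact subset of $X'$, and their boundaries lie in the compact parts $\{|w|\le4\ell\}$ of the cylinders. So Gromov compactness applies. By \eqref{eqn: Q} and Lemma \ref{lem: confine}(2) and (3),
\begin{equation}\label{eqn: miss}
\text{the image of $\ev_k$ is disjoint from $Q_j$ for $j\ne k$.}
\end{equation}
We call the discs $z\mapsto(z,w)$ in $B_j\setminus\Int f(W)$ \emph{flat}. They have Maslov index $2$.

\begin{lemma}\label{lem: moduli}
For generic $J'$, the following hold.
\begin{enumerate}
\item $\cM_j$ is a compact orientable manifold, and $\dim\cM_j^\mu=n-4+\mu$. Its boundary consists of the flat discs through $\partial\sigma_j$.
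\item For $j\ne k$, the maps $\ev_j$ and $\ev_k$ meet transversely, and only at interior points of their domains.
\item $\cA_{jk}$ is a $1$-manifold without boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
By (b) and Lemma \ref{lem: confine}(2), each point of $\sigma_j$ with $|w|\ge2\ell$ lies on exactly one disc of $\cM_j$, the flat one. An annulus in $\cA_{jk}$ is not contained in a single ball. By the same lemma, it meets $\Int W'$ and avoids $\partial\sigma_j\cup\partial\sigma_k$. Likewise, a disc that misses $\Int W'$ is flat. A flat disc is regular, and evaluation at $1$ is submersive there, because its linearized operator is the standard $\bar\partial$ on a sum of line bundles of Maslov indices $2,0,\dots,0$.

For the remaining curves we show that injective points are dense. Let $u\colon S\to X'$ be a disc in $\cM_j$, an annulus in $\cA_{jk}$, or the disjoint union of a disc in $\cM_j$ and a disc in $\cM_k$. By Lemma \ref{lem: confine}(3) and (4), all points of $\partial S$ are injective, and hence so are all nearby points. Let $S^*$ be the complement in $S$ of the finitely many preimages of critical values. Let $G\subset S^*$ be the set of accumulation points of non-injective points; it is closed in $S^*$. If $z\in G$, there is an interior point $z'\ne z$ with $u(z')=u(z)$ at which the two branches have a non-isolated intersection. These branches then coincide \cite[Lemma 2.4.3]{MS}, so $G$ is also open. Every component of $S^*$ meets $\partial S$, so $G$ is empty.

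We can therefore apply transversality with $U=\Int W'$. If one disc of an intersecting pair is flat, then the other is not, and it suffices to perturb along the latter. Each condition of passing through $\sigma_j$ has codimension $2$, and normalizing a disc imposes two more conditions. Thus
\[
\dim\cM_j^\mu=(n+\mu)-2-2,\qquad\dim\cA_{jk}=4+1-2-2.
\]
The cylinder $L_j$ is spin, so $\cM_j$ is orientable. The map $\ev_j$ sends $\partial(\cM_j\times D)$ into $Q_j$, so the last claim in (2) follows from \eqref{eqn: miss}.

It remains to show that $\cM_j$ is compact. There are no sphere bubbles, by exactness. By Lemma \ref{lem: confine}(4), a disc bubble would take all the area, and the sequence would converge to a constant away from one point. This is impossible, since $y\circ u$ fixes three points.
\end{proof}

For $j\ne k$, let $N_{jk}^\mu$ be the number of intersections of $\ev_j$ on $\cM_j^\mu\times D$ with $\ev_k$ on $\cM_k^{4-\mu}\times D$. These compact manifolds have the complementary dimensions $n+(\mu-2)$ and $n-(\mu-2)$.

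\begin{lemma}\label{lem: even}
The sum $\sum_\mu N_{jk}^\mu$ is even.
\end{lemma}

\begin{proof}
The automorphisms of $D$ that fix $1$ act simply transitively on $\Int D$. So the sum counts pairs $(u,v)$ of discs, each of area $\pi$ and together of Maslov index $4$, that solve \eqref{eqn: pair} with $\sigma=\sigma_j$ and $\sigma'=\sigma_k$. These solutions are transversely cut out by Lemma \ref{lem: moduli}. We show that they correspond to the ends of $\cA_{jk}$.

First, $t$ is bounded away from $1$. Indeed, let $\delta>0$ be the distance from $L_j$ to $L_k$ in the metric of $J'$. The image of every radial segment of $A_t$ has length at least $\delta$. By the Cauchy--Schwarz inequality,
\[
2\pi\ge\operatorname{area}(a)\ge\frac{2\pi\delta^2}{\log(1/t)}.
\]

Next, consider a sequence in $\cA_{jk}$ along which $t$ converges in $(0,1)$. The annular component of a Gromov limit joins $L_j$ to $L_k$, so it is non-constant. By Lemma \ref{lem: confine}(4) it has area $2\pi$, which leaves nothing for bubbles. Hence $t\colon\cA_{jk}\to(0,1)$ is proper.

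Finally, suppose that $t\to0$. As there are no spheres, a Gromov limit consists of two discs $u,v$ with boundary on $L_j,L_k$ and with $u(0)=v(0)$, possibly with disc bubbles attached. If $u$ were constant, then $v(0)$ would lie in $L_j$. Lemma \ref{lem: confine}(3) would force $v$ to be constant too, contradicting $L_j\cap L_k=\emptyset$. So $u$ and, likewise, $v$ are non-constant. Each has area at least $\pi$, so there are no bubbles, and $(u,v)$ is one of the pairs being counted.

By gluing, for a small regular value $t_0$ the fiber $t^{-1}(t_0)$ is in bijection with these pairs. This fiber is the boundary of the compact $1$-manifold $t^{-1}([t_0,1))$, so it has an even number of points.
\end{proof}

\subsection{From discs to cycles}

\begin{proof}[Proof of Proposition \ref{prop: key}]
Let $V=W\cup(Y\times[1,T])\subset X$, and let $V'\subset X'$ be the compact domain with the same boundary. Take $T$ so large that $\Int V'$ contains all curves, and $\Int V$ contains the support of an ambient isotopy from the inclusion of $W$ to $f$. Then $V\setminus\Int f(W)$ is a collar. We may therefore identify $(M,W')$ with $(V\cup(-V'),V')$. From now on we cut off $P_j$ and $Q_j$ at $\partial V$. The discs $P_1,\dots,P_m$ generate $H_n(V,\partial V)$, and so do $P_{m+1},\dots,P_{2m}$.

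The set $Q_j$ deformation retracts onto $\partial\Delta_j\cong S^{n-1}$: first project $L_j$ to $L_j\cap P_j$, and then collapse $P_j\setminus\Delta_j\cong S^{n-1}\times[0,1]$. We can choose the retraction to send $L_j$ into $\{|y|=1\}$. Orient $\cM_j$, and consider the chain given by $\ev_j$ on $\cM_j^\mu\times D$. Its boundary is a cycle in $Q_j$ of dimension $n-3+\mu$.

Suppose that $\mu=2$. After the retraction, $\cM_j^2\times\partial D$ maps into $\{|y|=1\}$. The flat discs in $\partial\cM_j^2$ cover $\partial\Delta_j\cap\{|y|<1\}$ exactly once. So the boundary cycle has degree $\pm1$ over $\partial\Delta_j$, and it is homologous in $Q_j$ to $\pm\partial P_j$. Adding a chain in $Q_j$ and adjusting the sign, we obtain an integral $n$-chain $Z_j^2$ in $V'$ with $\partial Z_j^2=\partial P_j$. The class
\[
e_j=[P_j-Z_j^2]\in H_n(M)
\]
maps to $[P_j]\in H_n(V,\partial V)$. This proves (1).

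Suppose that $\mu\ne2$ and $\cM_j^\mu\ne\emptyset$. Then the boundary cycle has positive dimension different from $n-1$, so it bounds in $Q_j$. Adding a chain in $Q_j$, we obtain a closed cycle $Z_j^\mu$ in $V'$ of dimension $n+\mu-2$.

Now let $j\ne k$. By \eqref{eqn: miss}, and because $Q_j\cap Q_k=\emptyset$, the added chains create no intersections. Hence
\[
Z_j^\mu\cdot Z_k^{4-\mu}\equiv N_{jk}^\mu\pmod 2.
\]
If $\mu\ne2$, one of these two closed cycles has dimension greater than $n$. It is null-homologous, since $V'$ is diffeomorphic to the Weinstein domain $W'$. So $N_{jk}^\mu$ is even for $\mu\ne2$, and Lemma \ref{lem: even} shows that $N_{jk}^2$ is even as well. Since $P_j\cap P_k=\emptyset$, we have $e_j\cdot e_k\equiv N_{jk}^2\equiv0\pmod2$. This proves (2).
\end{proof}

\end{document}
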